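# The weighted path order is a lexicographic product: a short soundness proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the soundness theorem of Yamada, Kusakari and Sakabe: the weighted path order (WPO), with partial status and both refinements for variables, is a reduction pair, and for total status it is a simplification order. The proof rests on one identity. WPO is a lexicographic product of four pairs of relations, one of which consists of the recursive subterm checks. Transitivity, compatibility, well-foundedness and stability are then checked factor by factor.

## 1. Known proofs and what is new

**Known proofs.** There are two routes to the soundness of WPO.

The first works directly with the clauses of the definition. The original proof [1] uses ten lemmas and two propositions. Thiemann, Schöpf, Sternagel and Yamada formalised soundness in Isabelle/HOL [2]; the published formalisation [3] includes the refinements.

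The second route is due to Saito and Hirokawa [4]. They show by induction that WPO, as a reduction order, coincides with a semantic path order (SPO). This is the shortest previous derivation I know, but it takes transitivity, stability and well-foundedness from the corresponding theorem for SPO. They supply a proof of the required SPO theorem in [6]. For partial statuses the simulation by SPO fails [5, §3]. There they have a soundness theorem for a generalised WPO, whose definition in [5] does not include the two refinements.

**What is new.** We prove and use the identity

> WPO = weight ⊗ subterm checks ⊗ precedence ⊗ arguments,

where ⊗ is the lexicographic product. It rests on two observations, which to my knowledge have not been used for this theorem.

1. The conditions "some argument of s is ≿ t" and "s is ≻ every argument of t" are the strict and weak halves of a single lexicographic factor. This factor need not be an order. However, it is transitive at a minimal counterexample to transitivity, and its strict half is empty on minimal non-terminating terms.
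2. The refinements become ordinary precedence comparisons if a variable is read as the lowest symbol on the left of a comparison and as the highest symbol on the right.

The effect on the direct proof is as follows.

| Obligation | In [1] | Here |
|---|---|---|
| Four transitivity and compatibility laws | One by cases on pairs of clauses, three left as analogous | One argument for all four, with three one-line cases |
| Well-foundedness | Induction on terms, plus a clause-by-clause induction on a four-component measure | One minimal-counterexample argument, with no cases on clauses |
| Reflexivity, both monotonicity properties, subterm property | Four lemmas | One observation |
| Refinements | Extra cases and two propositions | Absorbed by the identity, except for one case in stability |

Compared with the second route, we need no auxiliary path order, no simulation induction and no imported soundness theorem, and we cover partial statuses and the refinements. This comparison concerns the route as described in [4–6]; I have not consulted the deferred proofs of [6]. We do not use Kruskal's theorem, and we prove the facts about lexicographic products that we need.

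**Borrowed ideas.** Lexicographic products of order pairs are standard, and [4] combines weight and precedence in this way. Local versions of order properties are used in [3]. Minimal bad terms go back to Nash-Williams [7] and are a standard tool in rewriting [8, 9]. The three uses of minimality for the subterm checks in Step 1 are those of the classical transitivity proof for the lexicographic path order [10].

## 2. The theorem

Terms are built from a finite signature F and an infinite set of variables. We write |t| for the size of t. WPO has three parameters.

**Precedence.** This is a quasi-order ⊒ on F, with strict part ⊐ and equivalence ∼.

**Partial status.** The map σ gives each n-ary symbol a list of distinct positions in {1,…,n}. If t = f(t₁,…,tₙ), the *children* of t are the tᵢ with i ∈ σ(f), in the order given by σ(f). Variables have no children. The status is *total* if every σ(f) lists all positions.

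**Algebra.** The F-algebra 𝒜 has a nonempty carrier, a quasi-order ≳, and a well-founded order > ⊆ ≳ with ≳∘>∘≳ ⊆ >. For terms, s ≳_𝒜 t and s >_𝒜 t mean that the inequality holds under every assignment. Both relations are *stable*, that is, closed under substitution. The algebra is:

- *weakly monotone* if a ≳ b implies f_𝒜(…,a,…) ≳ f_𝒜(…,b,…);
- *weakly σ-simple* if f_𝒜(a₁,…,aₙ) ≳ aᵢ for all i ∈ σ(f), and *strictly σ-simple* if this holds with >;
- *trivial* if a ≳ b for all a and b.

A symbol g is *least* if f ⊒ g for all f. A symbol f is *top* if, for every g, either f ⊐ g, or f ∼ g and σ(g) = []. In particular, a top symbol has empty status.

We write ≻⁰ for the weak relation ≿ and ≻¹ for the strict relation ≻.

Lists of children are compared by the usual lexicographic extension, which we describe by padding. Let N ≥ 1 bound the lengths of the lists σ(f). For 1 ≤ i ≤ N, let t[i] be the i-th child of t, or □ if there is none. Here □ is a new least element: its only comparisons are □ ≿ □, and t ≿ □ and t ≻ □ for terms t. Define:

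- s L¹ t iff, for some k, s[k] ≻ t[k] and s[i] ≿ t[i] for all i < k;
- s L⁰ t iff s L¹ t, or s[i] ≿ t[i] for all i.

**Definition (WPO [1]).** By recursion on |s|+|t|, for e ∈ {0,1}, we have s ≻ᵉ t iff either s >_𝒜 t, or s ≳_𝒜 t and one of the following holds.

- **(a)** s′ ≿ t for some child s′ of s.
- **(b)** s = f(…), t = g(…), s ≻ t′ for every child t′ of t, and either f ⊐ g, or f ∼ g and s Lᵉ t.
- **(c)** e = 0, s is a variable, and t = g(…) with g least and σ(g) = [].
- **(d)** e = 0, s = f(…) with f top, and t is a variable.
- **(v)** e = 0, and s = t is a variable.

Clauses (c) and (d) are the refinements (2c) and (2d) of [1]. Either may be left out. As in [1], clause (d) may be used only if 𝒜 is strictly σ-simple.

The alternative s >_𝒜 t is stated in [1] only for non-variable s. This makes no difference, since x >_𝒜 t fails when x is assigned a >-minimal element. Directly from the definition,

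  ≻ ⊆ ≿ ⊆ ≳_𝒜.

A *reduction pair* consists of a stable, monotone quasi-order ≿ and a stable, well-founded order ≻ with ≿∘≻∘≿ ⊆ ≻. Here *monotone* means closed under contexts.

One case must be excluded, because the statement in [1] is false there. Call the parameters *degenerate* if both refinements are used, some symbol f is both least and top, and 𝒜 is trivial. An example is a single constant with the one-element algebra. In every degenerate case, distinct variables x and y satisfy x ≿ f(x,…,x) ≿ y but not x ≿ y. The theorem below covers all other cases. (I recall that the formalisation also attaches a non-triviality assumption to (d), and I claim no priority for this point.)

**Theorem.** *Let 𝒜 be weakly monotone and weakly σ-simple, and let the parameters be non-degenerate. Then (≿, ≻) is a reduction pair. If σ is total, then ≻ is also monotone and has the subterm property, so it is a simplification order and a reduction order.*

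## 3. WPO as a product

### Lexicographic products

A *pair* R = (R⁰, R¹) consists of any two relations on the same set, called weak and strict. The *product* of two pairs is given by

  (R ⊗ Q)ᵉ = R¹ ∪ (R⁰ ∩ Qᵉ).

Longer products are bracketed to the right. We say that:

- R *composes at* (s,t,u) if s Rᵈ t Rᵉ u implies s Rᵐ u, where m = max(d,e), for all d, e ∈ {0,1};
- R *terminates on* X if every infinite sequence in X with all steps in R⁰ ∪ R¹ has only finitely many steps in R¹;
- R *transfers* (s,t) *to* (p,q) if s Rᵉ t implies p Rᵉ q, for both e.

**Lemma 1.** *Each of these three properties passes from R and Q to R ⊗ Q.*

*Proof.* A step in (R ⊗ Q)ᵉ lies in R¹ or in R⁰ ∩ Qᵉ.

For composition, if either of the two steps lies in R¹, then s R¹ u. Otherwise s R⁰ u and s Qᵐ u.

For termination, a sequence of product steps eventually has no R¹ step. From then on it is a sequence of Q-steps, in which every strict product step lies in Q¹. So there are finitely many strict product steps.

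Transfer is immediate from the formula. ∎

We also use the following observation.

**(T)** If R composes at all triples from X and there is no infinite R¹-chain in X, then R terminates on X.

Indeed, each block of steps ending in a strict step contracts to a single strict step.

### The factors

If (c) is used and a least symbol exists, let ⊥ be one. Otherwise let ⊥ be a new element strictly below all others. If (d) is used and a top symbol exists, let ⊤ be one. Otherwise let ⊤ be a new element strictly above all others. Then, for f, g ∈ F,

  ⊥ ⊒ g iff (c) is used and g is least;  f ⊒ ⊤ iff (d) is used and f is top.  (1)

For t = f(…), put lo(t) = hi(t) = f. For a variable x, put lo(x) = ⊥ and hi(x) = ⊤. In both cases hi(t) ⊒ lo(t).

Define the following pairs on terms.

| Pair R | s R¹ t | s R⁰ t |
|---|---|---|
| A | s >_𝒜 t | s ≳_𝒜 t |
| S | s′ ≿ t for some child s′ of s | s ≻ t′ for every child t′ of t |
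| P | lo(s) ⊐ hi(t) | lo(s) ⊒ hi(t), or s = t |
| Lᵢ | s[i] ≻ t[i] | s[i] ≿ t[i] |

By its definition, L = L₁ ⊗ ⋯ ⊗ L_N.

The pairs A and P compose at every triple. For A this is inherited from the algebra, and for P it follows from hi(t) ⊒ lo(t). Their strict halves are well-founded: for A, evaluate under a fixed assignment, and for P, note that a strict step lowers lo. By (T), both terminate on every set of terms.

**Lemma 2.** *The pair W = (≿, ≻) satisfies*

  **W = A ⊗ S ⊗ P ⊗ L₁ ⊗ ⋯ ⊗ L_N.**

*Proof.* Unfolded, component e of the product says that either s >_𝒜 t, or s ≳_𝒜 t and one of s S¹ t and

  s S⁰ t and (s P¹ t or (s P⁰ t and s Lᵉ t))  (2)

holds. The condition s S¹ t is clause (a). If neither term is a variable, (2) is clause (b).

Suppose that s ≳_𝒜 t and at least one of s, t is a variable. Then s P¹ t fails. Also, s P⁰ t forces s to be childless, since s is then a variable or, by (1), has a top root. For childless s, we have s Lᵉ t iff e = 0 and t is childless, and in that case s S⁰ t is vacuous. So (2) says that e = 0, t is childless, and s P⁰ t.

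By (1), this is (c) if only s is a variable, and (d) if only t is. If both are variables, it says that e = 0 and either s = t or ⊥ ⊒ ⊤. When ⊥ ⊒ ⊤, non-degeneracy makes 𝒜 non-trivial, so s ≳_𝒜 t forces s = t anyway. This is (v). ∎

## 4. Proof of the theorem

### Step 1. Transitivity and compatibility

We show that W composes at every triple. Otherwise, take a failing triple (s,t,u) of least total size. Then s ≿ t ≿ u, and s ≻ u fails.

The factors A and P compose at (s,t,u). So does each Lᵢ, by minimality and because □ is least. For S, minimality gives the following.

- If s S¹ t, then s′ ≿ t ≿ u for some child s′ of s. Hence s′ ≿ u, and s S¹ u.
- If s S⁰ t S¹ u, then s ≻ t′ ≿ u for some child t′ of t. Hence s ≻ u, so this case does not occur.
- If s S⁰ t S⁰ u, then s ≿ t ≻ u′ for every child u′ of u. Hence s ≻ u′, and s S⁰ u.

Thus every factor composes at (s,t,u). By Lemmas 1 and 2 so does W, a contradiction.

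### Step 2. Reflexivity, monotonicity and the subterm property

We first note:

  if s′ is a child of s and s′ ≿ t, then s ≻ t.  (3)

Indeed, weak simplicity gives s ≳_𝒜 s′ ≳_𝒜 t, so (a) applies.

Let s = f(s₁,…,sₙ) and t = f(t₁,…,tₙ), with sᵢ ≿ tᵢ for all i. Then s is weakly above t in every factor: in A by weak monotonicity, in S by (3), and in P and each Lᵢ by definition. Hence s ≿ t. If moreover sᵢ ≻ tᵢ for some i ∈ σ(f), then s L¹ t, and hence s ≻ t.

Starting from (v), this gives reflexivity of ≿ by induction on terms. Taking sⱼ = tⱼ at all positions but one then shows that ≿ is monotone, and that ≻ is monotone if σ is total. By (3) and reflexivity, s ≻ s′ for every child s′ of s. For total σ, this is the subterm property.

### Step 3. Well-foundedness

Call a term *bad* if it starts an infinite ≻-chain. Let X be the set of bad terms with no bad child.

From any bad t, descending through bad children reaches some t* ∈ X, and t ≿ t* by Steps 1 and 2. Every s ∈ X satisfies s ≻ t for some bad t, and hence s ≻ t* ∈ X. So if a bad term exists, X contains an infinite ≻-chain.

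However, every factor terminates on X.

- A and P terminate on every set.
- S¹ is empty on X, because s′ ≿ t with t bad would make the child s′ bad, by Step 1.
- Lᵢ compares the entries s[i]. For s ∈ X, these are non-bad terms or □, and W terminates on that set by Step 1 and (T).

By Lemmas 1 and 2, W terminates on X. So no term is bad. Thus ≻ is well-founded, and in particular irreflexive.

### Step 4. Stability

Fix a substitution θ. We show by induction on |s|+|t| that W transfers (s,t) to (sθ,tθ). The pair A does so. Also, s S¹ t implies sθ S¹ tθ, by the induction hypothesis.

*Suppose t is not a variable.* The children of tθ are exactly the θ-instances of the children of t, and (sθ)[i] = s[i]θ whenever s[i] is a term. So S and each Lᵢ transfer, by the induction hypothesis and because □ is least. The pair P transfers because lo(sθ) ⊒ lo(s) and hi(tθ) = hi(t). By Lemmas 1 and 2, W transfers.

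*Suppose t is a variable.* The alternative s >_𝒜 t and clause (a) are preserved, as noted above. Clause (v) is covered by reflexivity. In clause (d), s has a top root f; put u = tθ. Then sθ ≳_𝒜 u. Strict simplicity gives sθ >_𝒜 u′ for every child u′ of u, so sθ S⁰ u. Now either f ⊐ hi(u), or f ∼ hi(u) and u is childless. The first case gives sθ P¹ u, and the second gives sθ P⁰ u and sθ L⁰ u. In both cases sθ ≿ u by Lemma 2.

This proves the theorem. ∎

## 5. Scope

**The reflexive-closure variant.** The reduction order of [1, §3] has total status and no refinements. It can also be read, as in [4], with ≿ defined to be the reflexive closure of ≻. The same proof covers this reading.

Lemma 2 remains valid for e = 1, since that part of its proof only unfolds the definition of ≻. Only this part is needed. In Steps 1 and 4, comparisons by equality are trivial and all other comparisons are strict. In Step 2, either s = t, or some sᵢ ≻ tᵢ and the strict conclusion applies. Step 3 applies Lemma 2 only to a strict chain.

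**Infinite signatures.** Finiteness of F was used only for the bound N and the well-foundedness of ⊐. The proof applies to any signature with these two properties.

**The inclusion > ⊆ ≳.** This convention is implicit in [1], which uses its consequence ≿ ⊆ ≳_𝒜. It cannot be dropped. Take the carrier {0,1}, with ≳ equality and 1 > 0. Put a_𝒜 = 1, b_𝒜 = 0 and f_𝒜(x) = 1 − x, with all statuses empty. Then a ≿ b, but f(a) ≿ f(b) fails.
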